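\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\newtheorem{df}[thm]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}
\title{$P$-bases and Compact Spaces of Countable Scattered Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space has a $P$-base, for a directed set $P$, if each of its points has a neighborhood base indexed monotonically by $P$. Feng proved that compact spaces of countable scattered height with a $\K(M)$-base, $M$ separable metric, are countable. He asked whether $\K(M)$ can be replaced by any directed set with calibre $(\omega_1,\omega)$.

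We show that $\K(M)$ can be replaced by any directed set carrying an admissible topology which is Lindel\"of or has countable spread. It can also be replaced by any $\Sigma$-product of basic orders and posets $\K(M)$, and by $\K(S)$ for any stationary $S\subseteq\omega_1$.

We then answer Feng's question negatively in ZFC. There is a separable Fr\'echet--Urysohn compact space of cardinality $\ctm$ and scattered height $\omega$ which has a $P$-base, where even $P^\omega$ has calibre $(\omega_1,\omega)$. This $P$ has an admissible topology of countable extent. The height $\omega$ is the least possible, and under PFA so is the cardinality.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a directed set. A \emph{$P$-base} at a point $x$ is a neighborhood base $(U_p)_{p\in P}$ at $x$ in which $p\le q$ implies $U_q\subseteq U_p$. A \emph{$P$-pseudobase} at $x$ is a family of open sets, monotone in the same sense, whose intersection is $\{x\}$. A space has a $P$-base, or a $P$-pseudobase, if it has one at every point. The first property implies the second. Our spaces are Tychonoff, except that no separation axiom is imposed on topologies on directed sets.

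Banakh \cite{Banakh} proved that compact spaces of finite scattered height with an $\omega^\omega$-base are countable. Dow and Feng \cite{DF} replaced $\omega^\omega$ by an arbitrary directed set with calibre $(\omega_1,\omega)$. For countable height, Feng \cite[Proposition 3.1]{Feng} obtained the same conclusion when $P$ is the family $\K(M)$ of compact subsets of a separable metric space $M$, which solved Problem 8.6.8 of \cite{Banakh}. Countability of the height is needed here, since $\omega_1+1$ has a $\K(\mathbb{Q})$-base \cite{DF}. So what remains is to find out how far the hypothesis on $P$ can be relaxed.

Question 3.3 of \cite{Feng} asks whether calibre $(\omega_1,\omega)$ is enough, and \cite{DF} asks the same under $\omega_1=\mathfrak{b}$. Feng and Gartside \cite[Theorem 3.7]{FG} showed that it is enough for hereditarily meta-Lindel\"of spaces. To our knowledge this is the best previous result on the question.

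Section~\ref{s:pre} introduces admissible topologies on directed sets, together with a covering property (L) which is weaker than the Lindel\"of property. In Section~\ref{s:pos} we extend Feng's theorem to every admissible $P$ which has (L) or countable spread (Theorem~\ref{t:pos}). This includes $\sum\omega^{\omega_1}$, which is not a Tukey quotient of any $\K(M)$ with $M$ separable metric (see \cite{GM} and \cite[Section 4.2]{FG}).

In Section~\ref{s:neg} we construct, in ZFC, a counterexample of height $\omega$ to the questions of \cite{DF} and \cite{Feng} (Theorem~\ref{t:neg}). Thus calibre $(\omega_1,\omega)$ forces countability at the finite heights and at no other countable height. The example also shows that Theorem~\ref{t:pos} fails for countable extent, the usual common weakening of the Lindel\"of property and countable spread. In Section~\ref{s:small} we show that under the P-ideal dichotomy every counterexample has cardinality at least $\mathfrak{b}$.

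\section{Preliminaries}\label{s:pre}

A directed set has \emph{calibre $(\omega_1,\omega)$} if each of its uncountable subsets has an infinite bounded subset. A space has \emph{countable spread} if its discrete subspaces are countable, and \emph{countable extent} if its closed discrete subspaces are countable. We write $X^{(\alpha)}$ for the Cantor--Bendixson derivatives of $X$. If $X$ is scattered, the height $h(x)$ of a point is the last $\alpha$ with $x\in X^{(\alpha)}$, and the \emph{scattered height} of $X$ is $\sup_x h(x)$. The letter $\M$ always denotes a countable elementary submodel of $H(\theta)$, for a sufficiently large regular $\theta$.

For a space $Z$, the set $\K(Z)$ of compact subsets of $Z$ is ordered by inclusion. Besides the Vietoris topology we use the upper Vietoris topology, whose basic open sets are $\{K:K\subseteq V\}$ for $V$ open in $Z$.

\begin{df}
A directed set $P$ with a topology is \emph{admissible} if:
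\begin{itemize}
\item[(A1)] $P$ is strongly Fr\'echet, i.e., if $A_0\supseteq A_1\supseteq\cdots$ and $p\in\bigcap_n\overline{A_n}$, then there are $p_n\in A_n$ with $p_n\to p$;
\item[(A2)] if $p_n\to p$, then every neighborhood of $p$ contains an element which is above $p_n$ for infinitely many $n$.
\end{itemize}
We say that $P$ has \emph{property (L)} if, for every open cover $\OO$, it is a countable union of sets $N$ such that each countable subset of $N$ is covered by finitely many members of $\OO$.
\end{df}

First-countable spaces satisfy (A1), and Lindel\"of spaces have (L). A \emph{basic order}, in the sense of Solecki and Todor\v{c}evi\'c \cite{ST}, is a separable metrizable join-semilattice with continuous join, in which bounded sequences have convergent subsequences and convergent sequences have bounded subsequences. Analytic P-ideals are examples. Part ii) below is in the spirit of \cite{ST}.

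\begin{prop}\label{p:ex}
The following satisfy (A2):
\begin{itemize}
\item[i)] $\K(Z)$, with the Vietoris or the upper Vietoris topology;
\item[ii)] every basic order;
\item[iii)] every directed set with the discrete topology, and every countably directed set with the indiscrete topology.
\end{itemize}
\end{prop}

\begin{proof}
i) If $K_n\to K$, then the sets $K\cup\bigcup_{n\ge m}K_n$ are compact, and they converge to $K$ as $m\to\infty$.

ii) Let $p_n\to p$, let $O$ be a neighborhood of $p$, and take an open $V\ni p$ with $\overline V\subseteq O$. We may assume that $(p_n)$ is bounded. Put $q_0=p$. If $p\le q_k\in V$, then $q_k\vee p_n\to q_k$. So we can choose $n_0<n_1<\cdots$ with $q_{k+1}=q_k\vee p_{n_k}\in V$. The increasing sequence $(q_k)$ is bounded, so a subsequence converges to some $q\in O$. By continuity $q_k\vee q=q$ for all $k$, so $q$ is above every $p_{n_k}$.

iii) is immediate.
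\end{proof}

The \emph{$\Sigma$-product} of directed sets $P_i$ ($i\in I$) with base points $o_i$ consists of those $p\in\prod_iP_i$ whose support $\{i:p(i)\ne o_i\}$ is countable. It carries the product order and the product topology.

\begin{prop}\label{p:sigma}
The following are admissible and have (L):
\begin{itemize}
\item[i)] every $\Sigma$-product of second countable admissible directed sets;
\item[ii)] $\K(S)$ with the upper Vietoris topology, for stationary $S\subseteq\omega_1$.
\end{itemize}
\end{prop}

\begin{proof}
To prove (L) for a cover $\OO$ of $P$, it suffices to find $\M\ni P,\OO$ such that
\begin{itemize}
\item[$(*)$] for each $p\in P$ there are $N\in\M$ and $O\in\OO$ with $p\in N\subseteq P$ and $N\cap\M\subseteq O$.
\end{itemize}
Indeed, each countable subset of $N$ which belongs to $\M$ is then contained in $O$. By elementarity, every countable subset of $N$ is contained in a member of $\OO$, and there are only countably many $N\in\M$.

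i) For (A1) we use Noble's argument \cite{Noble}. Let $p\in\bigcap_n\overline{A_n}$. Given $p_0,\dots,p_{n-1}$, let $F_n$ consist of the first $n$ elements, in fixed enumerations, of the supports of $p,p_0,\dots,p_{n-1}$. Choose $p_n\in A_n$ so that, for $i\in F_n$, the point $p_n(i)$ is in the $n$th member of a fixed decreasing local base at $p(i)$. Then $p_n\to p$.

For (A2), let $p_n\to p$ and consider a basic neighborhood $\{q:q(i)\in V_i\text{ for }i\in F\}$ of $p$. Let $J\supseteq F$ be a countable set containing the supports of all $p_n$. Apply (A2) in the coordinates of $J$ one after another, beginning with those in $F$, and diagonalize. As the factors are directed, we get an infinite $B\subseteq\omega$ such that for each $i\in J$ the set $\{p_n(i):n\in B\}$ has an upper bound $q(i)$, with $q(i)\in V_i$ for $i\in F$. Put $q(i)=o_i$ off $J$.

For $(*)$, let $\M$ contain $P$, $\OO$, the base points and a choice of countable bases for the factors. Given $p$, let $r(i)=p(i)$ for $i\in\M$ and $r(i)=o_i$ otherwise. Choose $O\in\OO$, a finite $F$ and basic sets $V_i$ with
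\[ r\in\{q:q(i)\in V_i\text{ for }i\in F\}\subseteq O. \]
Then $N=\{q:q(i)\in V_i\text{ for }i\in F\cap\M\}$ belongs to $\M$ and contains $p$. An element of $N\cap\M$ has its support inside $\M$. So it agrees with $r$ on $F\setminus\M$ and lies in $O$.

ii) Each compact subset of $S$ lies in a countable clopen, hence metrizable, subspace. So $\K(S)$ is first-countable, and it is admissible by Proposition~\ref{p:ex}. Choose $\M\ni S,\OO$ with $\delta=\M\cap\omega_1\in S$. Given $K\in\K(S)$, the set $(K\cap\delta)\cup\{\delta\}$ is compact. So it has an open neighborhood $V$ in $S$ such that $\K(V)$ is contained in some $O\in\OO$. Take $\gamma<\delta$ with $S\cap(\gamma,\delta]\subseteq V$. Take a finite union $V_0$ of subintervals of $[0,\gamma]$ with $K\cap[0,\gamma]\subseteq S\cap V_0\subseteq V$. Then $N=\{L\in\K(S):L\subseteq V_0\cup(\gamma,\omega_1)\}$ belongs to $\M$ and contains $K$. Each $L\in N\cap\M$ is a subset of $\delta$, hence of $V$.
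\end{proof}

\section{Scattered Compact Spaces}\label{s:pos}

We begin with two standard observations.

\begin{lem}\label{l:cc}
A countably compact space $F$ of countable scattered height is compact.
\end{lem}

\begin{proof}
Given an open cover, let $\gamma<\omega_1$ be least such that $F^{(\gamma)}$ is contained in a finite union $U$ of its members. If $\gamma=\beta+1$, then $F^{(\beta)}\setminus U$ is closed and discrete, hence finite. If $\gamma$ is a limit, then the decreasing closed sets $F^{(\beta)}\setminus U$, $\beta<\gamma$, have empty intersection, so one of them is empty. Both cases contradict minimality, so $\gamma=0$.
\end{proof}

\begin{lem}\label{l:red}
Let $X$ be an uncountable scattered compact space with a $P$-pseudobase. Then there are an uncountable, locally compact, locally countable subspace $Y$ and an order-preserving map $\phi:P\to\K(Y)$ with $Y=\bigcup_p\phi(p)$.
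\end{lem}

\begin{proof}
By compactness, the set of points with no countable neighborhood is nonempty. Let $x$ be isolated in this set, and let $N$ be a closed neighborhood of $x$ containing no other point of it. If $(U_p)$ is a $P$-pseudobase at $x$, put $Y=N\setminus\{x\}$ and $\phi(p)=N\setminus U_p$.
\end{proof}

Such a space $Y$ is first-countable, and its compact subsets are countable and metrizable.

The next proof enlarges $\phi$ to an upper semicontinuous map. For $P=\K(M)$ this idea is used in \cite{DF}, where it is credited to Cascales, Orihuela and Tkachuk \cite{COT}; that argument too needs only a pseudobase. Here we have to do without a countable base for $P$, and we use the scattered height in its place.

\begin{thm}\label{t:pos}
Let $P$ be an admissible directed set which has property (L) or countable spread. Then every compact space of countable scattered height with a $P$-pseudobase is countable.
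\end{thm}

\begin{proof}
Suppose not, and take $Y$ and $\phi$ from Lemma~\ref{l:red}. Then $Y$ has countable scattered height. For $y\in Y$ and $p\in P$ put
\[ P_y=\{q:y\in\phi(q)\},\qquad \Phi(p)=\{y:p\in\overline{P_y}\}\supseteq\phi(p). \]

\emph{Claim 1. If $p_n\to p$ and $y_n\in\phi(p_n)$, then a subsequence of $(y_n)$ converges to a point of $\Phi(p)$.}

By (A2), infinitely many terms $y_n$ lie in a single compact metrizable set $\phi(q)$. So we may assume that $y_n\to y$. By (A2) again, each neighborhood of $p$ contains some $q$ with $y_n\in\phi(q)$ for infinitely many $n$. Then $y\in\phi(q)$. Hence $p\in\overline{P_y}$.

\emph{Claim 2. Each $\Phi(p)$ is compact.}

Let $(y_n)$ be a sequence in $\Phi(p)$. Applying (A1) to the sets $\bigcup_{n\ge m}P_{y_n}$, we get $p_m\to p$ and $n_m\ge m$ with $y_{n_m}\in\phi(p_m)$. By Claim 1, $(y_n)$ has a cluster point in $\Phi(p)$. Now apply Lemma~\ref{l:cc}.

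\emph{Claim 3. If $U\supseteq\Phi(p)$ is open, then $p$ has an open neighborhood $O$ with $\Phi(q)\subseteq U$ for all $q\in O$.}

By (A1) and Claim 1, $p$ is not in the closure of $\{q:\phi(q)\not\subseteq U\}$. Let $O$ be the complement of this closure. If $q\in O$ and $y\in\Phi(q)$, then $O$ meets $P_y$, so $y\in U$.

Assume first that $P$ has (L). By Claims 2 and 3, $P$ is covered by open sets $O$ for which $\bigcup_{q\in O}\phi(q)$ has compact closure in $Y$. Write $P=\bigcup_kN_k$ as in (L), and let $B_k=\bigcup_{q\in N_k}\phi(q)$. Every countable subset of $B_k$ has compact closure. Since $Y$ is first-countable, every countable subset of $\overline{B_k}$ lies in the closure of a countable subset of $B_k$. So $\overline{B_k}$ is countably compact, hence compact, hence countable. Thus $Y=\bigcup_kB_k$ is countable, a contradiction.

Assume now that $P$ has countable spread. Recursively choose a continuous increasing chain $(Y_\alpha)_{\alpha<\omega_1}$ of countable open subsets of $Y$, and points $p_\alpha\in P$, such that $\Phi(p_\alpha)\subseteq Y_{\alpha+1}$ and $F_\alpha=\Phi(p_\alpha)\setminus Y_\alpha\neq\emptyset$. The compact set $F_\alpha$ has a point $y_\alpha$ whose height $\gamma_\alpha$ in $Y$ is largest. The points $y_\alpha$ are distinct.

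Each $y\in Y$ has an open neighborhood all of whose other points have height less than $h(y)$. Covering $F_\alpha$ by finitely many of these, we get an open $V_\alpha\supseteq F_\alpha$ with only finitely many points of height $\gamma_\alpha$. For limit $\alpha$, the compact set $\Phi(p_\alpha)\setminus V_\alpha\subseteq Y_\alpha$ lies in $Y_\delta$ for some $\delta<\alpha$. There are only countably many heights. So pressing down gives a stationary set $T$ and ordinals $\gamma$ and $\delta<\min T$ such that
\[ \gamma_\alpha=\gamma\quad\text{and}\quad\Phi(p_\alpha)\subseteq Y_\delta\cup V_\alpha\qquad(\alpha\in T). \]
By Claim 3, choose an open $O_\alpha\ni p_\alpha$ with $\Phi(q)\subseteq Y_\delta\cup V_\alpha$ for $q\in O_\alpha$. If $\beta\in T$ and $p_\beta\in O_\alpha$, then $y_\beta\in V_\alpha$, because $y_\beta\notin Y_\delta$. Hence $\{\beta\in T:p_\beta\in O_\alpha\}$ is finite for each $\alpha\in T$. The free set theorem for finite set mappings gives an uncountable $T'\subseteq T$ with $p_\beta\notin O_\alpha$ for distinct $\alpha,\beta\in T'$. So $P$ has an uncountable discrete subspace, a contradiction.
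\end{proof}

Propositions~\ref{p:ex} and \ref{p:sigma} now give the following. Feng's theorem is the case of i) with a single factor $\K(M)$.

\begin{cor}
A compact space of countable scattered height with a $P$-pseudobase is countable in each of these cases:
\begin{itemize}
\item[i)] $P$ is a $\Sigma$-product whose factors are basic orders, countable directed sets, countably directed sets, or posets $\K(M)$ with $M$ separable metric;
\item[ii)] $P=\K(S)$ for a stationary $S\subseteq\omega_1$;
\item[iii)] $P=\K(Z)$, and its Vietoris topology is first-countable and either Lindel\"of or of countable spread.
\end{itemize}
\end{cor}

\section{Calibre $(\omega_1,\omega)$}\label{s:neg}

\begin{thm}\label{t:neg}
There is a separable Fr\'echet--Urysohn compact space $X$, of cardinality $\ctm$ and scattered height $\omega$, which has a $P$-base for a directed set $P$ such that:
\begin{itemize}
\item[i)] $P$ and $P^\omega$ have calibre $(\omega_1,\omega)$;
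\item[ii)] $P$ has a locally compact, locally metrizable admissible topology of countable extent.
\end{itemize}
\end{thm}

The space will be the one-point compactification of a subset $Y$ of $2^\omega$ with a refined topology, and $P$ will be $\K(Y)$. We follow the general plan of van Douwen's locally compact submetrizable examples \cite{vD}, in which a recursion of length $\ctm$ supplies limit points for countable sets. But we have to supply limits for sequences of \emph{compact sets}, and a limit of countable compact sets may be uncountable, or may meet the part of the space already built. We avoid the first problem by bounding the Horton--Strahler number of the associated trees, and we control the second by a category argument.

Topological terms refer to the usual topology of $2^\omega$ unless another space is named. For $s\in2^{<\omega}$, the \emph{cylinder} $[s]$ is the set of points extending $s$. Put $K\res k=\{x\res k:x\in K\}$. For closed sets, $K_i\to L$ means that, for each $k$, we have $K_i\res k=L\res k$ for all large $i$. In this case $L\cup\bigcup_iK_i$ is the closure of $L\cup\bigcup_i K_i$, every point of $L$ is in the closure of $\bigcup_iK_i$, and each point outside $L$ has a neighborhood meeting only finitely many $K_i$.

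\begin{df}
A \emph{$0$-fork} is a singleton. An \emph{$(n+1)$-fork} is the union of two $n$-forks which lie in disjoint cylinders. A closed set is \emph{$n$-thin} if it contains no $n$-fork, and \emph{thin} if it is $n$-thin for some $n$.
\end{df}

\begin{lem}\label{l:thin}
\begin{itemize}
\item[i)] If $K$ is $n$-thin, then $K^{(n)}=\emptyset$. In particular $K$ is countable.
\item[ii)] If $K_i\to L$ and each $K_i$ is $n$-thin, then $L$ is $n$-thin.
\item[iii)] Let $L$ be $m$-thin and $S$ closed. If $S\cap[s]$ is $n$-thin whenever $[s]\cap L=\emptyset$, then $S$ is $(m+n)$-thin. In particular, finite unions of thin sets are thin.
\end{itemize}
\end{lem}

\begin{proof}
i) We show by induction that every cylinder meeting $K^{(n)}$ contains an $n$-fork of $K$. This is clear for $n=0$. A cylinder meeting $K^{(n+1)}$ contains two points of $K^{(n)}$, and hence two disjoint cylinders meeting $K^{(n)}$.

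ii) By induction on $n$, for each $n$-fork $F$ there is $k$ such that $F$ remains an $n$-fork when each $x\in F$ is replaced by any point of $[x\res k]$. So if $F\subseteq L$ and $K_i\res k=L\res k$, then $K_i$ contains an $n$-fork.

iii) We show by induction on $j$ that if $S\cap[s]$ contains an $(n+j)$-fork, then $L\cap[s]$ contains a $j$-fork. For $j=0$ this is the hypothesis. The two halves of an $(n+j+1)$-fork in $S\cap[s]$ lie in disjoint cylinders, which may be taken inside $[s]$. Each of these contains a $j$-fork of $L$, and the union of the two is a $(j+1)$-fork.
\end{proof}

Fix a countable dense set $Q\subseteq2^\omega$. A \emph{thin ring} is a family $\RR$ of thin sets such that:
\begin{itemize}
\item $\RR$ contains all finite subsets of $Q$;
\item $\RR$ is closed under finite unions, differences, and intersections with cylinders;
\item $R\cap Q$ is dense in $R$ for every $R\in\RR$.
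\end{itemize}
Let $Y(\RR)$ be the set $\bigcup\RR$ with the topology which has $\RR$ as a base. This topology refines the usual one. For $R,R'\in\RR$, both $R\cap R'$ and $R\setminus R'$ are closed in $2^\omega$. Hence each $R\in\RR$ inherits its usual topology from $Y(\RR)$, and is a compact open subset of it. So $Y(\RR)$ is locally compact and locally countable, $Q$ is dense in it, its points have finite height, and $\RR$ is cofinal in $\K(Y(\RR))$.

For a closed set $S$, let $D_\RR(S)$ be the set of those $x\in2^\omega$ for which there is no $k$ with $S\cap[x\res k]\in\RR$.

\begin{lem}\label{l:ext}
Let $\RR$ be a thin ring, and let $S_j$ be countably many thin sets, with $S_j\cap Q$ dense in $S_j$. Suppose that the sets $D_\RR(S_j)$ are pairwise disjoint and miss $Y(\RR)$. Then there is a thin ring $\RR'\supseteq\RR$ containing every $S_j$, with $Y(\RR')\setminus Y(\RR)$ countable.
\end{lem}

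\begin{proof}
Let $\mathcal B$ consist of the members of $\RR$ and the sets $S_j$. We check that $B\triangle B'$ is closed for all $B,B'\in\mathcal B$. This is a local question. Let $R\in\RR$. Near a point of $R$, the set $S_j$ agrees with a member of $\RR$, and hence so does $S_j\triangle R$. Near a point outside $R$, the set $S_j\triangle R$ agrees with $S_j$. So $S_j\triangle R$ is closed. If $j\ne j'$, then near any point one of $S_j,S_{j'}$ agrees with a member of $\RR$. So $S_j\triangle S_{j'}$ is closed by the previous case.

It follows that $B\cap B'$ is clopen in $B$ for all $B,B'\in\mathcal B$. A clopen subset of $B$ is a finite union of sets $B\cap[s]$. Therefore the family $\RR'$ of finite unions of sets $B\cap[s]$, $B\in\mathcal B$, is closed under differences. By Lemma~\ref{l:thin} it is as required.
\end{proof}

We say that a set $\F$ of sequences $a=(a_j)_{j<\omega}$ of closed sets is \emph{bounded in $\RR$} if, for each $j$, one member of $\RR$ contains $a_j$ for all $a\in\F$.

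We use two classical facts about a nonempty Polish space $Z$ without isolated points. By the Kuratowski--Ulam theorem, an analytic subset of $Z^2$ whose vertical sections are meager is meager \cite[8.41 and 21.6]{Kechris}. By Mycielski's theorem, if $E\subseteq Z^2$ is meager, then $Z$ contains a Cantor set no two distinct points of which form a pair in $E$ \cite[19.1]{Kechris}.

\begin{prop}\label{p:ring}
There is a thin ring $\RR$ with $|Y(\RR)|=\ctm$ such that, whenever $\A$ is an uncountable set of sequences, each consisting of pairwise disjoint members of $\RR$, some infinite subset of $\A$ is bounded in $\RR$.
\end{prop}

\begin{proof}
List as $(\F_\xi)_{\xi<\ctm}$ all countable sets of sequences of closed subsets of $2^\omega$, each one cofinally often. We build increasing thin rings $\RR_\xi$ such that $Y_\xi=Y(\RR_\xi)$ has size at most $|\xi|+\omega$. Start with the finite subsets of $Q$, and take unions at limits.

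At stage $\xi$, ask whether there is a thin ring $\RR'\supseteq\RR_\xi$, with $Y(\RR')\setminus Y_\xi$ countable, in which some infinite subset of $\F_\xi$ is bounded. If so, choose one. If not, put $\RR'=\RR_\xi$. Next choose $y\notin Y(\RR')$ and points $q_k\in Q\cap[y\res k]\setminus[y\res(k+1)]$. The set $S=\{y\}\cup\{q_k:k<\omega\}$ is $2$-thin by Lemma~\ref{l:thin} iii), and $D_{\RR'}(S)=\{y\}$. Use Lemma~\ref{l:ext} to add $S$ to $\RR'$, and call the result $\RR_{\xi+1}$.

Let $\RR=\bigcup_\xi\RR_\xi$ and $Y=Y(\RR)$. Then $|Y|=\ctm$. For $y\in Y$ fix $R_y\in\RR$ containing $y$. Let $\A$ be as in the statement, and take $\M$ containing $\RR$, $\A$ and $(R_y)_{y\in Y}$. Since $\ctm$ has uncountable cofinality, there is $\xi$ with
\[ \F_\xi=\A\cap\M\quad\text{and}\quad\RR\cap\M\subseteq\RR_\xi. \]
It suffices to show that the question at stage $\xi$ had a positive answer.

\medskip
\emph{Step 1: the possible limits.} For $j,k<\omega$ and $y\in Y\cap\M$, define functions on $\A$ as follows:
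\begin{itemize}
\item $t_{j,k}(a)=a_j\res k$;
\item $n_j(a)$ is the least $n$ such that $a_j$ is $n$-thin;
\item $d_j(a)$ is the least $l$ such that $a_0\res l,\dots,a_j\res l$ are pairwise disjoint;
\item $e_{j,y}(a)$ is the least $l$ such that $a_j\cap[y\res l]$ is either empty or equal to $R_y\cap[y\res l]$.
\end{itemize}
The last number exists because $a_j$ and $a_j\triangle R_y$ are closed, and $y$ is outside one of them. These functions form a countable set $\mathcal H\subseteq\M$, and all their values are in $\M$. Put $\tau(a)=(f(a))_{f\in\mathcal H}$. Then $\tau$ maps $\A$ into a countable product of countable discrete spaces, and it is injective because of the functions $t_{j,k}$. Let $Z$ be the closure of $\tau[\A\setminus\M]$ in this product.

For $b\in Z$ and finite $\mathcal G\subseteq\mathcal H$, the set
\[ \A(b,\mathcal G)=\{a\in\A:f(a)=b(f)\text{ for all }f\in\mathcal G\} \]
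belongs to $\M$ and has an element outside $\M$. So it is uncountable, and its intersection with $\M$ is infinite. Therefore $Z$ is a nonempty Polish space without isolated points. Moreover, every $b\in Z$ is the limit of $\tau(a^i)$ for a sequence of distinct $a^i\in\A\cap\M$.

The sets $b(t_{j,k})$, $k<\omega$, are the levels of a (possibly empty) tree without terminal nodes. Let $L_j(b)$ be its set of branches. Thus $L_j(\tau(a))=a_j$ for $a\in\A\setminus\M$, and $\tau(a^i)\to b$ implies $a^i_j\to L_j(b)$. Since $n_j(a^i)$ and $d_j(a^i)$ are eventually constant, $L_j(b)$ is $b(n_j)$-thin, and the sets $L_j(b)$, $j<\omega$, are pairwise disjoint.

Suppose that $\tau(a^i)\to b$ and $y\in L_j(b)\cap Y\cap\M$, and put $l=b(e_{j,y})$. For large $i$ the set $a^i_j$ meets $[y\res l]$, and $e_{j,y}(a^i)=l$. Hence
\begin{equation}\label{e:loc}
a^i_j\cap[y\res l]=R_y\cap[y\res l]=L_j(b)\cap[y\res l]\quad\text{for all large }i,
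\end{equation}
where the second equality follows from the first by passing to the limit.

\medskip
\emph{Step 2: choosing the limit.} We claim that if $x\in2^\omega\setminus(Y\cap\M)$, then the closed set $\{b\in Z:x\in L_j(b)\}$ is nowhere dense in $Z$. Otherwise there is a set $\A'=\A(b,\mathcal G)$ such that $x\in a_j$ for all $a\in\A'\setminus\M$. So $x$ belongs to
\[ W=\{z\in2^\omega:z\in a_j\text{ for all but countably many }a\in\A'\}, \]
and $W\in\M$. Since $\A'$ is uncountable, a countable dense subset of $W$ is contained in $a_j$ for some $a\in\A'$. As $a_j$ is closed, $W\subseteq a_j$. Thus $W$ is a countable subset of $Y$, and so $W\subseteq Y\cap\M$. This contradicts the choice of $x$.

Put $L(b)=\bigcup_jL_j(b)\setminus(Y\cap\M)$, a countable set. The relation
\[ E=\{(b,b')\in Z^2:L(b)\cap L(b')\ne\emptyset\} \]
is analytic, since $\{(b,x):x\in L_j(b)\}$ is closed. By the claim its vertical sections are meager. So there are $\ctm$ many $b\in Z$ whose sets $L(b)$ are pairwise disjoint. Since $|Y_\xi|<\ctm$, we may fix $b$ with $L(b)\cap Y_\xi=\emptyset$. Writing $L_j=L_j(b)$, we have
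\begin{equation}\label{e:old}
L_j\cap Y_\xi\subseteq Y\cap\M\qquad(j<\omega).
\end{equation}

\medskip
\emph{Step 3: the bound.} Choose distinct $a^i\in\A\cap\M$ with $\tau(a^i)\to b$. Every $a^i_j$ belongs to $\RR\cap\M\subseteq\RR_\xi$. If $y\in a^i_j\cap L_j$, then $a^i_j$ agrees with $R_y$ near $y$. By \eqref{e:old} and \eqref{e:loc}, so does $L_j$. Therefore $a^i_j\setminus L_j$ is closed.

Passing to a subsequence, we may assume that there are $m_0<m_1<\cdots$ such that, for all $j\le i$,
\begin{equation}\label{e:sparse}
a^i_j\res m_i=L_j\res m_i\quad\text{and}\quad\big((a^i_j\setminus L_j)\res m_{i+1}\big)\cap\big(L_j\res m_{i+1}\big)=\emptyset.
\end{equation}
Indeed, given $m_i$, we take the next term far enough along for the first condition, and then choose $m_{i+1}$ for the second. Put
\[ S_j=L_j\cup\bigcup_ia^i_j. \]
This set is closed, and $S_j\cap Q$ is dense in it.

To see that $S_j$ is thin, let $n=b(n_j)$, and take $i_0\ge j$ such that $a^i_j$ is $n$-thin for $i\ge i_0$. Let $S'=L_j\cup\bigcup_{i\ge i_0}a^i_j$. Suppose that $[s]\cap L_j=\emptyset$, and let $t$ be the shortest initial segment of $s$ with $[t]\cap L_j=\emptyset$. If $i\ge i_0$ and $a^i_j$ meets $[t]$, then \eqref{e:sparse} gives $m_i<|t|\le m_{i+1}$. This holds for at most one $i$, so $S'\cap[s]$ is $n$-thin. By Lemma~\ref{l:thin} iii), $S'$ is thin, and hence so is $S_j$.

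Near a point outside $L_j$, the set $S_j$ agrees with a finite union of sets $a^i_j$. Near a point $y\in L_j\cap Y_\xi$ it agrees, by \eqref{e:old} and \eqref{e:loc}, with the union of $R_y\in\RR_\xi$ and finitely many $a^i_j$. Therefore $D_{\RR_\xi}(S_j)\subseteq L_j\setminus Y_\xi$. Since the $L_j$ are pairwise disjoint, Lemma~\ref{l:ext} gives a thin ring $\RR'\supseteq\RR_\xi$ which contains all $S_j$ and adds only countably many points. The infinite set $\{a^i:i<\omega\}\subseteq\F_\xi$ is bounded in $\RR'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
Take $\RR$ from Proposition~\ref{p:ring}. Let $Y=Y(\RR)$, let $X=Y\cup\{\infty\}$ be its one-point compactification, and let $P=\K(Y)$. Then $X$ is separable and $|X|=\ctm$. For $y\in Y$ fix $R_y\in\RR$ containing $y$.

For i), consider an uncountable subset of $P^\omega$. To each of its elements $(K_j)_j$ assign a sequence $a$ of pairwise disjoint members of $\RR$ with $K_j\subseteq a_0\cup\dots\cup a_j$ for all $j$. Either some $a$ is assigned infinitely often, or uncountably many are assigned and Proposition~\ref{p:ring} applies. In both cases we obtain an infinite bounded subset. Considering constant sequences, we see that $P$ has calibre $(\omega_1,\omega)$ as well.

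For ii), give $P$ the Vietoris topology. The sets $\K(R)$, $R\in\RR$, are compact, metrizable and open, and they cover $P$. So $P$ is admissible by Proposition~\ref{p:ex}. By i), every uncountable subset of $P$ has infinitely many elements in some $\K(R)$, so it is not closed and discrete.

Next we compute the height. Suppose that $Y^{(n)}=\emptyset$ for some finite $n$, and let $m$ be largest with $Y^{(m)}$ uncountable. Then $Y^{(m+1)}$ lies in a countable open subset $U$ of $Y$, and $Y^{(m)}\setminus U$ is uncountable, closed and discrete in $Y$. Its singletons contradict the calibre of $P$. So all $Y^{(n)}$ are nonempty. Since the points of $Y$ have finite height, compactness gives $X^{(\omega)}=\{\infty\}$.

The sets $X\setminus K$, $K\in P$, form a $P$-base at $\infty$. Let $\nu(K)$ be the least $n$ with $K\cap Y^{(n)}=\emptyset$. The map $\nu:P\to\omega$ is order-preserving and unbounded, so the sets $R_y\cap[y\res\nu(K)]$ form a $P$-base at $y\in Y$.

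Finally, $X$ is first-countable at the points of $Y$. Suppose that no sequence in a set $A\subseteq Y$ converges to $\infty$. Then every sequence in $A$ has a cluster point in $Y$. Let $x$ be in the closure of $A$ in $2^\omega$. A sequence in $A$ which converges to $x$ in $2^\omega$ can cluster in $Y$ only at $x$. It follows that $x\in Y$, and that $A\cap[x\res k]\subseteq R_x$ for some $k$. By compactness of the closure of $A$ in $2^\omega$, finitely many $R_x$ cover $A$. So $\infty$ is not in the closure of $A$ in $X$, and $X$ is Fr\'echet--Urysohn.
\end{proof}

\begin{cor}
For a countable ordinal $\alpha$, the following are equivalent:
\begin{itemize}
\item[i)] every compact space of scattered height $\alpha$ which has a $P$-base, for some $P$ with calibre $(\omega_1,\omega)$, is countable;
\item[ii)] $\alpha$ is finite.
\end{itemize}
\end{cor}

\begin{proof}
That ii) implies i) is the theorem of Dow and Feng \cite{DF} quoted in the introduction. If $\alpha\ge\omega$, take the topological sum of $X$ and a countable compact space of height $\alpha$. The map $\nu$ above gives a $P$-base at the new points.
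\end{proof}

Dow and Feng \cite{DF} also proved that a compact space of countable tightness with a $\K(M)$-base, $M$ separable metric, is first-countable. Since $\infty$ is not a $G_\delta$-point of $X$, that theorem does not extend to calibre $(\omega_1,\omega)$ either, even for Fr\'echet--Urysohn spaces.

We do not have a purely order-theoretic description of the directed sets for which Feng's theorem holds. The following case, suggested by the properties studied in \cite{GMor}, is not settled here.

\begin{qu}
Suppose that $P\times P'$ has calibre $(\omega_1,\omega)$ whenever $P'$ does. Is every compact space of countable scattered height with a $P$-base countable?
\end{qu}

\section{Small Compact Spaces}\label{s:small}

An ideal $\mathcal I$ of countable subsets of a set $Y$, containing the finite sets, is a \emph{P-ideal} if any countably many of its members are contained, modulo finite sets, in a single member. The \emph{P-ideal dichotomy} (PID) \cite{Tod} says that in this case either some uncountable subset of $Y$ has all its countable subsets in $\mathcal I$, or $Y$ is a countable union of sets with no infinite subset in $\mathcal I$. PFA implies PID and $\mathfrak b=\ctm=\omega_2$.

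The next proof adapts arguments of Eisworth and Nyikos \cite{EN} and of Nyikos and Zdomskyy \cite[Section 2]{NZ} to our setting.

\begin{thm}\label{t:pid}
Assume PID, and let $P$ have calibre $(\omega_1,\omega)$. If $X$ is a compact space of countable scattered height with a $P$-pseudobase and $|X|<\mathfrak b$, then $X$ is countable.
\end{thm}

\begin{proof}
Suppose not. Take $Y$ and $\phi$ from Lemma~\ref{l:red}, and for each $y\in Y$ a compact neighborhood $R_y$ in $Y$. Let $\mathcal I$ consist of the countable sets which meet every $R_y$, and hence every compact subset of $Y$, in a finite set. Given $I_n\in\mathcal I$ for $n<\omega$, enumerate each of them, and let $f_y(n)$ bound the indices of the points of $I_n\cap R_y$. Some $g$ eventually dominates all $f_y$. Deleting from each $I_n$ the points of index at most $g(n)$, and taking the union, gives a member of $\mathcal I$. So $\mathcal I$ is a P-ideal.

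Suppose that all countable subsets of an uncountable set $A$ are in $\mathcal I$. For $y\in A$ choose $p_y$ with $y\in\phi(p_y)$. Each $\phi(p)\cap A$ is finite. So the $p_y$ form an uncountable set with no infinite bounded subset, which is impossible.

By PID, then, $Y$ is a countable union of sets $A$ with no infinite subset in $\mathcal I$. Suppose that the closure in $Y$ of such an $A$ contains an infinite closed discrete set $\{d_n:n<\omega\}$. Choose $y_{n,k}\in A$ with $\lim_ky_{n,k}=d_n$. Each $R_y$ contains only finitely many $d_n$. So there is $f_y\in\omega^\omega$ such that, for all but finitely many $n$, we have $y_{n,k}\notin R_y$ whenever $k\ge f_y(n)$. If $g$ eventually dominates all $f_y$, then the sequence $(y_{n,g(n)})_n$ has only finitely many terms in each $R_y$. Its range is an infinite subset of $A$ in $\mathcal I$, a contradiction. Hence $\overline A$ is countably compact. By Lemma~\ref{l:cc} it is compact, and so countable. Thus $Y$ is countable, a contradiction.
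\end{proof}

Together with Theorem~\ref{t:neg}, this gives the following.

\begin{cor}
The least cardinality of an uncountable compact space of countable scattered height which has a $P$-base, for some $P$ with calibre $(\omega_1,\omega)$, is $\omega_1$ under CH and $\omega_2$ under PFA.
\end{cor}

\begin{qu}
Does $\omega_1=\mathfrak b$ imply that there is such a space of cardinality $\omega_1$?
\end{qu}

\end{document}
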